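\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\overline}

\title{The parametric dimension of finite groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

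\begin{abstract}
Let $K$ be a function field in $r\geqslant 1$ variables over a field $k$ of characteristic $0$, and let $G=\Z/q_1\times\dots\times\Z/q_n$ be an abelian $p$-group. We show that a family which specializes to every $G$-torsor over $K$ has at least $n-\lfloor\sum q_i^{-r}\rfloor$ parameters, and that this many suffice if $k$ is algebraically closed. In particular, the parametric dimension of finite groups is unbounded over every finitely generated field of characteristic $0$ which is not a number field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a field, $G$ be a finite group and $\pi\colon X\to Y$ be a $G$-torsor, where $Y$ is a separated $K$-scheme of finite type, not necessarily connected. Taking fibers gives a map
\begin{equation}\label{e.fiber}
Y(K)\longrightarrow H^1(K,G),\qquad y\longmapsto[\pi^{-1}(y)].
\end{equation}
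We call $\pi$ \emph{parametric} if this map is surjective. The \emph{parametric dimension} $\pd_K(G)$ is the smallest value of $\dim(Y)$ over all parametric $G$-torsors. It is the number of parameters needed to write down all Galois $G$-algebras over $K$, with finitely many formulas allowed. This invariant is due to K\"onig and Neftin \cite{KN22}; see also \cite[Appendix~A]{KN23} and Remark~\ref{rem.places}. The essential dimension $\ed_K(G)$ of \cite{BR97} answers the same question for all fields containing $K$ at once, and $\pd_K(G)\leqslant\ed_K(G)$.

Lower bounds on $\ed_K(G)$ are proved by exhibiting a complicated torsor over a field of large transcendence degree. No such field is available for $\pd_K(G)$, and the basic problem is whether $\pd_K(G)$ can be arbitrarily large when $K$ is fixed. K\"onig and Neftin expect that it can when $K$ is a number field, and they ask how the invariant behaves over other fields \cite[\S1]{KN22}. The known lower bounds concern one-parameter families. Over number fields, $\pd_K(G)>1$ for many groups \cite{KL18,KLN19,KN23}. Over $\C(t)$, D\`ebes, K\"onig, Legrand and Neftin \cite{DKLN21} showed that finitely many $G$-covers of $\mathbb P^1_{\C}$ do not suffice unless $G$ embeds in $\operatorname{PGL}_2(\C)$. To our knowledge, there is no finitely generated field over which $\pd_K(G)$ has been shown in the literature to be unbounded.

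In this paper we solve the problem for all function fields of characteristic $0$. Over algebraically closed constants we obtain an exact formula.

\begin{thm}\label{thm.main}
Let $k$ be a field of characteristic $0$ and $K/k$ be a finitely generated extension of transcendence degree $r\geqslant1$. Let $p$ be a prime, $q_1,\dots,q_n>1$ be powers of $p$, and $G=\Z/q_1\times\dots\times\Z/q_n$.
\begin{enumerate}[label=(\alph*)]
\item We have
\[\pd_K(G)\geqslant n-\Big\lfloor\frac1{q_1^r}+\dots+\frac1{q_n^r}\Big\rfloor.\]
\item If $k$ is algebraically closed, then equality holds. Moreover, it is attained by a parametric torsor whose base is a disjoint union of open subsets of affine spaces.
\end{enumerate}
\end{thm}

In part (a) we assume nothing about roots of unity or about the size of $k$. For instance, $K$ may be $\Q(t)$ or $\cl{\Q}(t)$. The bound remains valid if we only ask for the Galois \emph{field} extensions of $K$ with group $G$ to lie in the image of \eqref{e.fiber}; see Proposition~\ref{prop.lower}.

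Here are two applications. The first concerns arbitrary finite groups.

\begin{cor}\label{cor.unbounded}
Let $K/k$ be as in Theorem~\ref{thm.main}. If a finite group $G$ contains $(\Z/p)^n$, then $\pd_K(G)\geqslant n-\lfloor n/p^r\rfloor$. In particular,
\[\pd_K(\operatorname{S}_m)\geqslant(1-2^{-r})\lfloor m/2\rfloor,\]
and $\pd_K(G)$ is unbounded as $G$ ranges over the finite groups.
\end{cor}

This covers every finitely generated field of characteristic $0$ except number fields. We do not settle that case.

\begin{question}[K\"onig--Neftin]\label{q.number}
Is $\pd_K(G)$ unbounded when $K$ is a number field?
\end{question}

Our obstruction comes from a single absolute value on $K$. Over a number field, two parameters are enough at all places \cite{KN22}, so Question~\ref{q.number} calls for an argument of a different kind.

For the second application, let $X$ be a quasi-projective $K$-variety, possibly reducible, with an action of $G$. The action is \emph{generically free} if it is free on a dense open subset. For a $G$-torsor $T\to\Spec(K)$ we write ${}^T\!X=(T\times_KX)/G$ for the twisted form of $X$.

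\begin{thm}\label{thm.twist}
Let $K/k$ and $G$ be as in Theorem~\ref{thm.main}, and let $X$ be a smooth quasi-projective $K$-variety with a generically free $G$-action. If
\[\dim(X)<\sum_{i=1}^n\big(1-q_i^{-r}\big),\]
then ${}^T\!X(K)=\emptyset$ for some $G$-torsor $T\to\Spec(K)$.
\end{thm}

One may view this as a converse to the Tsen--Lang theorem. Among smooth generically free $(\Z/p)^n$-varieties all of whose twists have rational points, none has smaller dimension than the diagonal complete intersections supplied by that theorem; see Example~\ref{ex.diagonal}. For $r=1$, Theorem~\ref{thm.twist} also recovers the bound of Koll\'ar and Zhuang \cite{KZ} on the rank of an abelian $p$-group acting on a rationally connected variety; see Remark~\ref{rem.KZ}.

To prove Theorem~\ref{thm.main}(a) we specialize to characteristic $p$. The passage from the dimension over a valued field to the dimension over its residue field (Lemma~\ref{lem.reduction}) is a form of the inequality used by Brosnan, Reichstein and Vistoli \cite{BRV18} and by Reichstein and Scavia \cite{RS22} to specialize essential dimension in tame situations. The reduction modulo $p$ of wildly ramified Kummer classes was used to bound essential dimension by Farb, Kisin and Wolfson \cite{FKW21}. What we add is to specialize the truncated Taylor expansion of a Kummer generator. In characteristic $p$, multiplying a function of $r$ variables by a $q$-th power disturbs only a proportion $q^{-r}$ of the information in its expansion. The rest is an invariant of the torsor, and it has to be supplied by the parameters. Part (b) is a Tsen--Lang count \cite{Lang52} for a system of diagonal equations; compare the example of a group with $\pd_{\Q}(G)<\ed_{\Q}(G)$ in the appendix to \cite{KN22}.

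\section{Preliminaries}

\subsection{Subgroups}

Let $\pi\colon X\to Y$ be a $G$-torsor over $K$. Every equivariant map between $G$-torsors over $\Spec(K)$ is an isomorphism. Hence a $G$-torsor $T\to\Spec(K)$ lies in the image of \eqref{e.fiber} if and only if there is a $G$-equivariant $K$-morphism $T\to X$.

\begin{lemma}\label{lem.subgroup}
If $H$ is a subgroup of $G$, then $\pd_K(H)\leqslant\pd_K(G)$.
\end{lemma}

\begin{proof}
Let $X\to Y$ be a parametric $G$-torsor. Then $X\to X/H$ is an $H$-torsor, and $\dim(X/H)=\dim(Y)$. If $T$ is an $H$-torsor over $K$, the induced $G$-torsor $T\times^HG$ has a $G$-equivariant map to $X$. Its restriction to $T$ is $H$-equivariant. Thus $X\to X/H$ is parametric.
\end{proof}

\subsection{Kummer theory}\label{sect.kummer}

From here through Section~\ref{sect.upper} we fix
\begin{equation}\label{e.notation}
G=\Z/q_1\times\dots\times\Z/q_n,\qquad Q=\max(q_1,\dots,q_n),\qquad\delta=\sum_{i=1}^n\big(1-q_i^{-r}\big),
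\end{equation}
with $p$, $q_i$ and $r$ as in Theorem~\ref{thm.main}. The bound in that theorem is $\lceil\delta\rceil$.

Let $F$ be a field of characteristic $0$ containing a primitive $Q$-th root of unity $\zeta$. We identify $\Z/q_i$ with $\mu_{q_i}$ by sending $1$ to $\zeta^{Q/q_i}$. Then
\[H^1(F,G)=\prod_{i=1}^nF^\times/F^{\times q_i}.\]
We denote the class of $(a_1,\dots,a_n)\in(F^\times)^n$ by $[a_1,\dots,a_n]$.

\begin{lemma}\label{lem.kummer}
Let $X\to Y$ be a $G$-torsor over $F$. There exist a smooth affine $F$-scheme $Y'$ with $\dim(Y')\leqslant\dim(Y)$ and invertible functions $f_1,\dots,f_n$ on $Y'$ such that the image of $Y(F)\to H^1(F,G)$ is
\[\big\{[f_1(y),\dots,f_n(y)]\ \big|\ y\in Y'(F)\big\}.\]
\end{lemma}

\begin{proof}
We may assume that $Y$ is reduced. Over each generic point of $Y$ the torsor is given by equations $z_i^{q_i}=f_i$. This description spreads out to a smooth affine open neighborhood on which the $f_i$ are invertible. By noetherian induction, $Y$ is a finite disjoint union of locally closed subschemes of this kind. Take $Y'$ to be their coproduct.
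\end{proof}

\section{Taylor expansions over valued fields}\label{sect.taylor}

In this section $F$ is a field of characteristic $0$ with a non-archimedean absolute value $|\cdot|$. We denote its valuation ring by $O$, the maximal ideal by $\mathfrak m$ and the residue field by $F_0$, and we assume that $F_0$ has characteristic $p$. A bar indicates reduction modulo $\mathfrak m$.

\begin{lemma}\label{lem.reduction}
Let $Z\subset\A^N_F$ be a closed subset of dimension $\leqslant D$. There is a closed subset $Z_0\subset\A^N_{F_0}$ of dimension $\leqslant D$ which contains $\cl z$ for every $z\in Z(F)\cap O^N$.
\end{lemma}

\begin{proof}
For each set $I$ of $D+1$ coordinates, there is a non-zero polynomial $P_I$ in these coordinates which vanishes on $Z$. After dividing by a coefficient of largest absolute value, we may assume that $P_I$ has coefficients in $O$ and $\cl{P_I}\neq0$. Let $Z_0$ be the common zero locus of the $\cl{P_I}$. It contains every $\cl z$. On each irreducible component of $Z_0$, any $D+1$ coordinates are algebraically dependent. Hence $\dim(Z_0)\leqslant D$.
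\end{proof}

For a commutative ring $R$, set
\[R[\eps]=R[\eps_1,\dots,\eps_r]/(\eps_1^Q,\dots,\eps_r^Q).\]
This is a free $R$-module of rank $Q^r$, with basis $\eps^\alpha$, where $\alpha$ ranges over $B=\{0,\dots,Q-1\}^r$. Let $U(R)\subset R[\eps]^\times$ be the group of elements with constant term $1$. Then $U$ is a commutative group scheme over $\Z$, and the remaining coefficients identify it with $\A^{Q^r-1}$ as a scheme.

For a divisor $q$ of $Q$, let $U_q\subset U$ be the closed subgroup of polynomials in $\eps_1^q,\dots,\eps_r^q$. Since $F_0$ has characteristic $p$, we have
\begin{equation}\label{e.powers}
\dim(U_q)_{F_0}=(Q/q)^r-1\qquad\text{and}\qquad z^q\in U_q(F_0)\ \text{ for every }z\in U(F_0).
\end{equation}

Now suppose we are given $u_1,\dots,u_r\in F$ and commuting derivations $\partial_1,\dots,\partial_r$ of $F$ such that $\partial_j(u_j)=1$ and $\partial_j(u_i)=0$ for $i\neq j$. By the Leibniz rule, the Taylor expansion
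\[\tau\colon F\longrightarrow F[\eps],\qquad\tau(f)=\sum_{\alpha\in B}\frac{\partial^\alpha f}{\alpha!}\,\eps^\alpha\]
is a ring homomorphism, and $\tau(u_j)=u_j+\eps_j$. We obtain a group homomorphism
\[\lambda\colon F^\times\longrightarrow U(F),\qquad\lambda(f)=\tau(f)/f.\]

\begin{lemma}\label{lem.jets}
Let $Y$ be a smooth affine $F$-scheme of dimension $\leqslant d$, and let $f_1,\dots,f_n$ be invertible functions on $Y$. There is a closed subset $Z\subset U_F^n$ of dimension $\leqslant dQ^r$ which contains
\[\big(\lambda(f_1(y)),\dots,\lambda(f_n(y))\big)\]
for every $y\in Y(F)$.
\end{lemma}

\begin{proof}
Let $Y^\tau$ be the base change of $Y$ along $\tau\colon F\to F[\eps]$. It is a smooth affine $F[\eps]$-scheme of relative dimension $\leqslant d$. Let $J$ be its Weil restriction along the \emph{standard} inclusion $F\subset F[\eps]$; see \cite[\S7.6]{BLR}. Thus $J$ is an affine $F$-scheme of finite type, and $J(R)=Y^\tau(R[\eps])$ for every $F$-algebra $R$.

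If $E/F$ is a field extension and $\xi\in J(E)$, then the tangent space to $J$ at $\xi$ is the module of sections of the pullback of the relative tangent bundle of $Y^\tau$ to $\Spec(E[\eps])$. This is a free $E[\eps]$-module of rank $\leqslant d$. Hence $\dim(J)\leqslant dQ^r$.

Each $f_i$ pulls back to an invertible function $f_i^\tau$ on $Y^\tau$. Evaluating $f_i^\tau$ at a point of $J(R)$ and dividing by the constant term, we get an element of $U(R)$. Together these define a morphism $\phi\colon J\to U_F^n$. Let $Z$ be the closure of its image.

A point $y\in Y(F)$ gives, by base change along $\tau$, a point $y^\tau\in Y^\tau(F[\eps])=J(F)$ with $f_i^\tau(y^\tau)=\tau(f_i(y))$. Therefore $\phi(y^\tau)=\big(\lambda(f_i(y))\big)_i$ lies in $Z$.
\end{proof}

We now impose two conditions linking the derivations with the absolute value.
\begin{enumerate}[label=(\roman*)]
\item The elements $u_1,\dots,u_r$ lie in $O$, and $\cl u_1,\dots,\cl u_r$ are algebraically independent over $\F_p$.
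\item $\lambda(F^\times)\subset U(O)$.
\end{enumerate}
By (ii), we may reduce $\lambda$ to a homomorphism $\cl\lambda\colon F^\times\to U(F_0)$. By (i), for every non-zero $g\in\F_p[T_1,\dots,T_r]$ we may set
\[\lambda_0(g)=g(\cl u+\eps)/g(\cl u)\in U(F_0).\]

\begin{lemma}\label{lem.dense}
Assume that (i) and (ii) hold.
\begin{enumerate}[label=(\alph*)]
\item If $0\neq g\in\F_p[T_1,\dots,T_r]$ and $a\in O$ has residue $g(\cl u)$, then $\cl\lambda(a)=\lambda_0(g)$.
\item The elements $\lambda_0(g)$ are Zariski dense in $U_{F_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lift $g$ to $\tilde g\in\Z[T_1,\dots,T_r]$ and write $a=\tilde g(u)+e$, where $e\in\mathfrak m$. Then $\tau(a)=\tilde g(u+\eps)+\tau(e)$. If $e\neq0$, then $\tau(e)=e\lambda(e)$ has coefficients in $\mathfrak m$ by (ii). Thus $\tau(a)$ reduces to $g(\cl u+\eps)$, and (a) follows.

(b) Consider polynomials $g=\sum_{\alpha\in B}c_\alpha T^\alpha$, where $c_\alpha\in\F_p[T_1^Q,\dots,T_r^Q]$. Since $Q$ is a power of $p$, we have $(\cl u_j+\eps_j)^Q=\cl u_j^Q$ in $F_0[\eps]$. Hence
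\[g(\cl u+\eps)=\sum_{\alpha\in B}c_\alpha(\cl u)\,(\cl u+\eps)^\alpha.\]
The elements $(\cl u+\eps)^\alpha$, $\alpha\in B$, form an $F_0$-basis of $F_0[\eps]$, because they are obtained from the $\eps^\alpha$ by a unitriangular substitution. By (i), the coordinates $c_\alpha(\cl u)$ range independently over an infinite subset of $F_0$. So the elements $g(\cl u+\eps)$ are dense in the affine space $F_0[\eps]$, and those with $g\neq0$ are dense in its open subset of units. Division by the constant term maps this open subset onto $U_{F_0}$, and (b) follows.
\end{proof}

\begin{prop}\label{prop.local}
Assume that (i) and (ii) hold. Let $Y$ be a smooth affine $F$-scheme of dimension $d<\delta$, and let $f_1,\dots,f_n$ be invertible functions on $Y$. There exist non-zero $g_1,\dots,g_n\in\F_p[T_1,\dots,T_r]$ such that the following hold whenever $a_1,\dots,a_n\in O$ have residues $g_1(\cl u),\dots,g_n(\cl u)$.
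\begin{enumerate}[label=(\alph*)]
\item There is no $y\in Y(F)$ with $a_i\in f_i(y)F^{\times q_i}$ for every $i$.
\item The classes of $a_1,\dots,a_n$ in $F^\times/F^{\times p}$ are linearly independent over $\F_p$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{lem.jets} and~\ref{lem.reduction} and condition (ii), there is a closed subset $Z_0\subset U^n_{F_0}$ of dimension $\leqslant dQ^r$ which contains $\big(\cl\lambda(f_i(y))\big)_i$ for every $y\in Y(F)$. Let $W$ be the closure of the image of the multiplication map
\[Z_0\times(U_{q_1}\times\dots\times U_{q_n})_{F_0}\longrightarrow U^n_{F_0}.\]
Using \eqref{e.powers} and the inequality $d<\delta$, we find that
\[\dim(W)\leqslant dQ^r+\sum_{i=1}^n\big((Q/q_i)^r-1\big)<n(Q^r-1)=\dim(U^n_{F_0}).\]

For each non-zero $m\in\{0,\dots,p-1\}^n$, let $W_m\subset U^n_{F_0}$ be the closed subset defined by $z_1^{m_1}\cdots z_n^{m_n}\in U_p$. It is a proper subset. Indeed, if $m_i\neq0$, then $(1+\eps_1)^{m_i}=1+m_i\eps_1+\cdots$ does not lie in $U_p(F_0)$.

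Since $U^n_{F_0}$ is irreducible, Lemma~\ref{lem.dense}(b) allows us to choose $g_1,\dots,g_n$ so that the point $z=(\lambda_0(g_1),\dots,\lambda_0(g_n))$ lies neither in $W$ nor in any $W_m$. Let $a_1,\dots,a_n$ be as in the statement. By Lemma~\ref{lem.dense}(a), $z=(\cl\lambda(a_1),\dots,\cl\lambda(a_n))$.

Suppose $a_i=f_i(y)b_i^{q_i}$ for some $y\in Y(F)$ and $b_1,\dots,b_n\in F^\times$. Then $\cl\lambda(a_i)=\cl\lambda(f_i(y))\,\cl\lambda(b_i)^{q_i}$, and \eqref{e.powers} shows that $z\in W$, a contradiction. This proves (a). Similarly, if $a_1^{m_1}\cdots a_n^{m_n}$ is a $p$-th power for some non-zero $m$ as above, then $z\in W_m$. This proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm.main}(a)}

We will prove the following more precise statement.

\begin{prop}\label{prop.lower}
Let $K/k$ be as in Theorem~\ref{thm.main}, and let $X\to Y$ be a $G$-torsor over $K$ with $\dim(Y)<\delta$. Then there is a Galois field extension of $K$ with group $G$ whose class is not in the image of $Y(K)\to H^1(K,G)$.
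\end{prop}

Replacing $k$ by its algebraic closure in $K$ does not change $r$, so we may assume that $K/k$ is regular. Fix an algebraic closure $k^a$ of $k$ and a primitive $Q$-th root of unity $\zeta\in k^a$. We will apply Proposition~\ref{prop.local} to the field
\[F=K\otimes_kk^a.\]
For this we need an absolute value on $F$, and we need to know that the resulting Kummer classes can be chosen to come from $K$.

Choose a smooth, affine, geometrically integral $k$-variety $V$ with function field $K$ and an \'etale morphism $(t_1,\dots,t_r)\colon V\to\A^r_k$. Its image is open, so it contains a point $(\zeta+m_1,m_2,\dots,m_r)$ with $m_j\in\Z$. Let $x\in V(k^a)$ lie over this point, and let $l\subset k^a$ be the field generated over $k$ by the coordinates of $x$. Then $\zeta\in l$. Choose $w\in k[V]$ so that $l=k(w(x))$.

Each $k$-embedding $\sigma\colon l\to k^a$ extends to a $K$-embedding of $K_l=K\otimes_kl$ into $F$, which we also call $\sigma$. We denote the inclusion by $\iota$ and use it to view $K_l$ as a subfield of $F$.

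\begin{lemma}\label{lem.valuation}
There exist an absolute value on $F$ of residue characteristic $p$, elements $u_1,\dots,u_r,h\in K_l$, and derivations $\partial_1,\dots,\partial_r$ of $F$ as in Section~\ref{sect.taylor}, such that conditions (i) and (ii) hold and
\begin{equation}\label{e.h}
|h|<1<|\sigma(h)|\quad\text{for every }\sigma\neq\iota.
\end{equation}
(If $l=k$, this just says that $|h|<1$.)
\end{lemma}

\begin{proof}
Extend the $p$-adic absolute value from $\Q$ to $k^a$, first to a purely transcendental extension by the Gauss norm and then to its algebraic closure. Let $\Omega$ be the completion of $k^a$.

Expansion at $x$ embeds the domain $k^a[V]$ into the ring of formal power series over $\Omega$ in the variables $t_j-t_j(x)$. Since $(t_1,\dots,t_r)$ is \'etale, the inverse function theorem over $\Omega$ shows that each of these series has a positive radius of convergence. Set
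\[u_j=\frac{t_j-t_j(x)}{p^N}\in K_l.\]
The algebra $k^a[V]$ is finitely generated. Hence, for all sufficiently large $N$, every $f\in k^a[V]$ has an expansion $f=\sum_\beta f_\beta u^\beta$ with $|f_\beta|\to0$. The Gauss norm $|f|=\max_\beta|f_\beta|$ is multiplicative on such series \cite[\S5.1.2]{BGR}, so it extends to an absolute value on the fraction field $F$ of $k^a[V]$. Condition (i) is immediate from the definition of this norm.

The derivations $\partial_j=p^N\partial/\partial t_j$ preserve $k^a[V]$, commute, and act on expansions as $\partial/\partial u_j$. For $f\in k^a[V]$ we have
\[\frac{\partial^\alpha f}{\alpha!}=\sum_{\beta\geqslant\alpha}\binom{\beta}{\alpha}f_\beta\,u^{\beta-\alpha},\]
and so $|\partial^\alpha f/\alpha!|\leqslant|f|$. Thus $\lambda(f)\in U(O)$ for every non-zero $f\in k^a[V]$. Since $\lambda$ is a homomorphism and $U(O)$ is a group, condition (ii) follows.

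Finally, choose $M$, independently of $N$, so that $|p^M|<|w(x)-\sigma(w(x))|$ for every $\sigma\neq\iota$. The expansion of $w-w(x)$ has no constant term, so its Gauss norm tends to $0$ as $N\to\infty$. Take $N$ so large that $|w-w(x)|<|p^M|$, and set $h=(w-w(x))/p^M$. Then $|h|<1$. For $\sigma\neq\iota$ we have
\[\sigma(h)=h+\frac{w(x)-\sigma(w(x))}{p^M},\]
whence $|\sigma(h)|>1$.
\end{proof}

\begin{lemma}\label{lem.descent}
Let $q$ be a divisor of $Q$ and $0\neq g\in\F_p[T_1,\dots,T_r]$. There is a class in $H^1(K,\Z/q)$ whose image in $H^1(F,\Z/q)=F^\times/F^{\times q}$ is represented by an element of $O$ with residue $g(\cl u)$.
\end{lemma}

\begin{proof}
Lift $g$ to $\tilde g\in\Z[T_1,\dots,T_r]$, and set
\[b=1+\frac{\tilde g(u)-1}{1+h^m}\in K_l.\]
By \eqref{e.h}, $b$ lies in $O$ and has residue $g(\cl u)$ for every $m\geqslant1$. Again by \eqref{e.h}, we may take $m$ so large that $|\sigma(b)-1|<1$ for every $\sigma\neq\iota$.

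As $\zeta\in l$, the element $b$ defines a Kummer class $[b]\in H^1(K_l,\Z/q)$. Let $\gamma\in H^1(K,\Z/q)$ be its corestriction. Since $K_l\otimes_KF$ is a product of copies of $F$ indexed by the embeddings $\sigma$, the image of $\gamma$ in $H^1(F,\Z/q)$ is $\sum_\sigma\sigma_*[b]$. The torsor $\sigma_*[b]$ is given by the equation $z^q=\sigma(b)$, with $1\in\Z/q$ acting through $\sigma(\zeta)^{Q/q}$. Hence $\sigma_*[b]=[\sigma(b)^{e_\sigma}]$ for some integer $e_\sigma$, and we may take $e_\iota=1$. The image of $\gamma$ is therefore represented by
\[b\prod_{\sigma\neq\iota}\sigma(b)^{e_\sigma},\]
which lies in $O$ and has residue $g(\cl u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.lower}]
Apply Lemma~\ref{lem.kummer} to the $G$-torsor $X_F\to Y_F$. We obtain a smooth affine $F$-scheme $Y'$ of dimension $<\delta$ with invertible functions $f_1,\dots,f_n$. Equip $F$ with the data of Lemma~\ref{lem.valuation}, and let $g_1,\dots,g_n$ be the polynomials attached to $Y'$ by Proposition~\ref{prop.local}. By Lemma~\ref{lem.descent} there is a class
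\[\gamma\in H^1(K,G)=\prod_{i=1}^nH^1(K,\Z/q_i)\]
such that $\gamma_F=[a_1,\dots,a_n]$, where $a_i\in O$ has residue $g_i(\cl u)$.

By Proposition~\ref{prop.local}(a), $\gamma_F$ is not in the image of $Y(F)$. Hence $\gamma$ is not in the image of $Y(K)$. By Proposition~\ref{prop.local}(b), the homomorphism $\operatorname{Gal}(F)\to G/pG$ induced by $\gamma_F$ is surjective. Since $G$ is a $p$-group, $\gamma_F\colon\operatorname{Gal}(F)\to G$ is surjective too. So is $\gamma\colon\operatorname{Gal}(K)\to G$, which means that $\gamma$ is the class of a field extension.
\end{proof}

We conclude that $\pd_K(G)\geqslant\lceil\delta\rceil=n-\lfloor\sum q_i^{-r}\rfloor$, as claimed in Theorem~\ref{thm.main}(a). \qed

\section{Proof of Theorem~\ref{thm.main}(b)}\label{sect.upper}

In this section $k$ is algebraically closed. Set $s=\lfloor q_1^{-r}+\dots+q_n^{-r}\rfloor$ and $q_0=Q$, so that
\begin{equation}\label{e.count}
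q_0^{-r}+q_1^{-r}+\dots+q_n^{-r}>s.
\end{equation}
Fix distinct elements $c_0,\dots,c_n\in k^\times$. Any $s$ columns of the Vandermonde matrix $(c_i^j)$, where $0\leqslant j<s$ and $0\leqslant i\leqslant n$, are linearly independent.

The next lemma is the weighted form of the argument of Tsen and Lang \cite{Lang52}.

\begin{lemma}\label{lem.tsen}
For any $a_0,\dots,a_n\in K^\times$, the system
\begin{equation}\label{e.system}
\sum_{i=0}^nc_i^j\,a_i\,x_i^{q_i}=0,\qquad j=0,\dots,s-1,
\end{equation}
has a non-zero solution in $K^{n+1}$.
\end{lemma}

\begin{proof}
Let $V$ be a normal projective $k$-variety with function field $K$. Choose an effective ample Cartier divisor $H$ on $V$ such that $\operatorname{div}(a_i)+H\geqslant0$ for every $i$. Write $L(m)=H^0(V,\mathcal O(mH))\subset K$. Then $\dim_kL(m)=em^r+O(m^{r-1})$ for some $e>0$.

We look for a solution with $x_i\in L(NQ/q_i)$. The left hand sides of \eqref{e.system} then lie in $L(NQ+1)$. After choosing bases, \eqref{e.system} becomes a system of
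\[s\cdot e(NQ)^r+O(N^{r-1})\]
polynomial equations over $k$ in
\[(q_0^{-r}+\dots+q_n^{-r})\cdot e(NQ)^r+O(N^{r-1})\]
unknowns. By \eqref{e.count}, there are more unknowns than equations when $N$ is large. The solution set contains the origin, so it has positive dimension. Since $k$ is algebraically closed, it has a non-zero $k$-point.
\end{proof}

For a subset $S\subset\{0,\dots,n\}$ with $|S|>s$, let $Y_S$ be the subvariety of $\Gm^n$ over $K$, with coordinates $y_1,\dots,y_n$, given by
\[\sum_{i\in S}c_i^jy_i=0,\qquad j=0,\dots,s-1,\qquad\text{where }y_0=1.\]
These are $s$ independent homogeneous linear equations in $y_0,\dots,y_n$. Hence $Y_S$ is either empty or an open subset of an affine space of dimension $n-s$. Let $Y$ be the disjoint union of the $Y_S$, and let $X\to Y$ be the $G$-torsor defined by $z_i^{q_i}=y_i$ for $i=1,\dots,n$.

We claim that $X\to Y$ is parametric. Given $[a_1,\dots,a_n]\in H^1(K,G)$, set $a_0=1$ and choose a non-zero solution $(x_0,\dots,x_n)$ of \eqref{e.system}. Let $S=\{i\mid x_i\neq0\}$. Since any $s$ columns of $(c_i^j)$ are independent, $|S|>s$. Put
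\[b_i=\begin{cases}a_ix_i^{q_i}&\text{if }i\in S,\\ a_i&\text{if }i\notin S.\end{cases}\]
Then $b_i\in a_iK^{\times q_i}$ for $i=0,\dots,n$. In particular $b_0$ is a $Q$-th power, and thus a $q_i$-th power for every $i$. The point $(b_1/b_0,\dots,b_n/b_0)$ lies in $Y_S(K)$, and the fiber over it has class $[a_1,\dots,a_n]$. This proves the claim.

Thus $\pd_K(G)\leqslant n-s$. Together with part (a), this proves Theorem~\ref{thm.main}(b). \qed

\section{Proof of Theorem~\ref{thm.twist}}

Recall that $K$-points of ${}^T\!X$ correspond to $G$-equivariant $K$-morphisms $T\to X$; see \cite[\S\S3--4]{DR15}. Such a morphism need not land in the locus where $G$ acts freely. The following lemma shows that this makes no difference when $X$ is smooth. It is the counterpart for parametric dimension of \cite[Theorem~1.6]{RS22}. The proof is simpler here because the base of a parametric torsor may be disconnected.

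\begin{lemma}\label{lem.weak}
Let $K$ be a field of characteristic $0$, $G$ be a finite group, and $X$ be a smooth quasi-projective $K$-variety with a generically free $G$-action. If ${}^T\!X(K)\neq\emptyset$ for every $G$-torsor $T\to\Spec(K)$, then $\pd_K(G)\leqslant\dim(X)$.
\end{lemma}

\begin{proof}
For each conjugacy class $c$ of subgroups of $G$, let $X_c\subset X$ be the locus of geometric points whose stabilizer belongs to $c$. Fixed loci of finite groups on smooth varieties are smooth in characteristic $0$. Hence the $X_c$ are smooth, locally closed, $G$-invariant subvarieties which partition $X$. Let $N_c\to X_c$ be the normal bundle of $X_c$ in $X$, and let $N_c^\circ\subset N_c$ be the open subset where $G$ acts freely. Note that $\dim(N_c)\leqslant\dim(X)$.

We claim that $N_c^\circ$ meets every geometric fiber of $N_c\to X_c$. Let $x$ be a geometric point of $X_c$ with stabilizer $H$. An element of $H$ which acts trivially on $T_xX$ acts trivially near $x$. Since the action is generically free, $H$ acts faithfully on $T_xX$. It acts trivially on $T_xX_c$, so by complete reducibility it acts faithfully on the normal space at $x$. A general vector in this space has trivial stabilizer, which proves the claim.

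Let $T$ be a $G$-torsor over $K$. By assumption, ${}^T\!X_c$ has a $K$-point for some $c$. The fiber of the vector bundle ${}^T\!N_c\to{}^T\!X_c$ over this point is an affine space over $K$, and ${}^T\!N_c^\circ$ meets it in a non-empty open subset. Since $K$ is infinite, ${}^T\!N_c^\circ$ has a $K$-point. In other words, there is an equivariant morphism $T\to N_c^\circ$. Hence the disjoint union of the $G$-torsors $N_c^\circ\to N_c^\circ/G$ is parametric.
\end{proof}

Now let $X$ be as in Theorem~\ref{thm.twist}. By Theorem~\ref{thm.main}(a), $\dim(X)<\pd_K(G)$. By Lemma~\ref{lem.weak}, some twisted form of $X$ has no $K$-point. \qed

\begin{rmk}\label{rem.places}
In \cite{KN22,KN23}, $\pd_K(G)$ is defined in terms of finitely many Galois $G$-algebras $E_i$ over function fields $F_i/K$ and their specializations. In characteristic $0$ this gives the same number as our definition, even if one allows specialization at every unramified $K$-rational place of $F_i$. Indeed, such a specialization maps equivariantly to a smooth projective $G$-equivariant model of $E_i$, by the valuative criterion, and Lemma~\ref{lem.weak} applies to the disjoint union of these models. Conversely, one may stratify the base of a parametric torsor by smooth irreducible varieties and take their function fields.
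\end{rmk}

\section{Some consequences of Theorems~\ref{thm.main} and~\ref{thm.twist}}

\begin{proof}[Proof of Corollary~\ref{cor.unbounded}]
The first inequality follows from Lemma~\ref{lem.subgroup} and Theorem~\ref{thm.main}(a). For the second, note that $\lfloor m/2\rfloor$ disjoint transpositions generate a copy of $(\Z/2)^{\lfloor m/2\rfloor}$ in $\operatorname{S}_m$.
\end{proof}

\begin{cor}\label{cor.ed}
Let $K/k$ and $G$ be as in Theorem~\ref{thm.main}, with $k$ algebraically closed. Then $\pd_K(G)=\ed_K(G)$ if and only if $q_1^{-r}+\dots+q_n^{-r}<1$.
\end{cor}

\begin{proof}
We have $\ed_K(G)=n$ by \cite[Theorem~6.1]{BR97}. Now apply Theorem~\ref{thm.main}(b).
\end{proof}

\begin{example}
Let $K=\C(t_1,\dots,t_r)$. Then
\[\pd_K\big((\Z/2)^n\big)=n-\lfloor n/2^r\rfloor.\]
Thus all $n$ parameters in $K(\sqrt{a_1},\dots,\sqrt{a_n})$ are needed as soon as $r>\log_2n$, although each individual extension of this form has essential dimension at most $r$ over $\C$.
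\end{example}

\begin{example}\label{ex.diagonal}
Let $k$ be algebraically closed, $G=(\Z/p)^n$ and $s=\lfloor n/p^r\rfloor$. With $c_0,\dots,c_n$ as in Section~\ref{sect.upper}, let $X\subset\mathbb P^n_K$ be given by
\[\sum_{i=0}^nc_i^jx_i^p=0,\qquad j=0,\dots,s-1.\]
Every point of $X$ has more than $s$ non-zero coordinates, so $X$ is smooth of dimension $n-s$ by the Jacobian criterion. The group $G$ acts generically freely on $X$ by rescaling $x_1,\dots,x_n$. The twisted forms of $X$ are given by the systems \eqref{e.system}, and they all have $K$-points by Lemma~\ref{lem.tsen}. By Theorem~\ref{thm.twist}, no smooth generically free $G$-variety of smaller dimension has this property.
\end{example}

\begin{rmk}\label{rem.KZ}
Let $X$ be a smooth projective rationally connected complex variety with a faithful action of $(\Z/p)^n$. Every twisted form of $X$ over $\C(t)$ has a rational point by the theorem of Graber, Harris and Starr \cite{GHS03}. Theorem~\ref{thm.twist} with $r=1$ then gives
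\[n\leqslant\frac{p}{p-1}\dim(X).\]
This inequality is due to Koll\'ar and Zhuang \cite{KZ}; see \cite{Haution} for related bounds. Their arguments rest on Euler characteristics and Chern numbers of $X$. No hypothesis on these numbers is made in Theorem~\ref{thm.twist}.
\end{rmk}

\section{Counterexamples}

We end by examining the hypotheses of our theorems.

\begin{rmk}
Theorem~\ref{thm.main}(a) fails if $k$ has characteristic $p$. Indeed, suppose $\F_{p^n}\subset k$. Since $H^1(K,\mathbb G_{\mathrm a})=0$, the $(\Z/p)^n$-torsor $\A^1\to\A^1$ given by $z\mapsto z^{p^n}-z$ is parametric. Thus $\pd_K((\Z/p)^n)\leqslant1$. We do not know whether the theorem holds in positive characteristic different from $p$.
\end{rmk}

\begin{rmk}
It is not enough to assume that $K/k$ has transcendence degree $r$. Let $K$ be the algebraic closure of $\C(t)$ in $\C((t))$. Its absolute Galois group is procyclic, so $H^1(K,G)$ is finite and $\pd_K(G)=0$ for every finite group $G$.

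For the same reason, the usual places of $\C(t)$ do not detect Theorem~\ref{thm.main}(a). Every $G$-torsor over $\C((t-c))$ is induced from a cyclic subgroup. Hence finitely many induced Kummer torsors over $\Gm$ specialize to all $G$-torsors over all of these completions.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm.twist} fails for singular $X$. Choose a vector $v$ with trivial stabilizer in a faithful linear representation of $G$ over $K$, and let $X$ be the union of the lines spanned by the vectors $gv$, $g\in G$. Then $X$ is a generically free $G$-variety of dimension $1$. The origin is fixed by $G$, so it gives a $K$-point on every twisted form of $X$.
\end{rmk}

\end{document}
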